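\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{\Large\bf Self-Validating Negative Controls: Search and Causal Inference under Unmeasured Confounding with an Unknown Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negative controls can remove unmeasured confounding, but only under exclusion restrictions that are usually regarded as unverifiable. Existing methods for selecting them from data require other knowledge of the hidden structure, such as a linear factor model or a majority of valid candidates. We show that this knowledge can be dispensed with. We give a test on the observed distribution that certifies a negative control estimate. It combines a confounding bridge equation with a condition on a one-parameter family of conditional expectation operators. We (1) prove that, for generic treatment mechanisms, a certified value equals the average treatment effect, whatever the graph, the functional forms, and the number and dimension of the confounders; (2) prove that the resulting search is complete for categorical networks whose latent variables have enough indicators: it succeeds if the treatment has a parent that is not a parent of the outcome, and otherwise every generically sound method must abstain; and (3) construct a confidence interval that retains finite-sample coverage after the search, outside a set of treatment mechanisms of prescribed size, even if every candidate is invalid.
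\end{abstract}

\section{Introduction}

The credibility of an observational study depends on how it handles the confounders that nobody measured. Negative control (NC) methods handle them through measured proxies \citep{lipsitch,kuroki}. Given an NC exposure $Z$ and an NC outcome $W$, the average treatment effect can be identified nonparametrically by solving an integral equation \citep{miao18,miao24}. The required assumptions concern the unmeasured variables themselves. The analyst must know that certain causal paths are absent, and that the proxies reach every confounder.

\citet{dance} asked whether data could supply this knowledge. Their DANCE algorithm selects NCs with vanishing tetrad tests. It is correct in linear models with one unmeasured confounder, which causes every measured variable, and with no candidate adjacent to the treatment or the outcome. They left open categorical variables, more general structures, and multiple confounders. \citet{xie} allow several confounders in a linear model, each again affecting all measured variables. Other methods tolerate invalid proxies if a majority, a plurality, or a known number of the candidates are valid \citep{rakshit,jung,yu}. All of these retain an assumption about the hidden structure.

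A separate line of work needs only time order and faithfulness \citep{cooper,entner,deluna,huber}. It looks for a variable that predicts treatment and is independent of the outcome given treatment and covariates. What it certifies is that adjustment for measured covariates suffices. It therefore gives no answer in the situations where NCs are needed.

In this paper we obtain a guarantee of the second kind in the presence of unmeasured confounding. First, we identify an observable property of a pair $(Z,W)$, which we call \emph{self-validation}. For such a pair, solvability of the NC equation generically implies that its solution gives the causal effect. Second, we show that a search over pairs succeeds whenever any generically sound method can, in a broad class of categorical measurement models. The criterion is graphical: the treatment must have a parent that is not a parent of the outcome. In some networks even the time order can be learned, so that a confounded effect is identified without background knowledge. Third, we turn the search into a confidence interval that requires no lower bound on the strength of any edge.

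Section~\ref{sec:background} gives the background. Section~\ref{sec:validation} presents the test and its correctness, and Section~\ref{sec:search} presents the search and its completeness. Section~\ref{sec:inference} treats inference, Section~\ref{sec:example} works through an example, and Section~\ref{sec:discussion} discusses limitations. Formal proofs are in the supplementary material.

\section{Background}\label{sec:background}

\subsection{Unmeasured Confounding and Bridge Functions}

Let $T$ be a binary treatment, let $O(0),O(1)$ be square-integrable potential outcomes, and let $O=O(T)$. We observe $(X,T,O)$, where $X$ collects the covariates and candidate NCs. The target is $\Delta=E[O(1)-O(0)]$.

The standard NC model posits a confounder $U$ and square-integrable functions $h_0,h_1$ such that, for $t=0,1$,
\begin{equation}\label{eq:nc}
(Z,T)\ind (O(t),W)\mid U,\qquad E[h_t(W)\mid U]=E[O(t)\mid U].
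\end{equation}
A measured confounder can be included in each of $U$, $Z$ and $W$. Under \eqref{eq:nc}, the confounding bridge functions $h_t$ satisfy
\begin{equation}\label{eq:bridge}
E[O-h_t(W)\mid Z,T=t]=0,\qquad t=0,1,
\end{equation}
and $\Delta=E[h_1(W)-h_0(W)]$ \citep{miao24}. We ask when \eqref{eq:bridge} implies this formula if \eqref{eq:nc} is \emph{not} assumed.

\subsection{Structural Models and Generic Mechanisms}

A \emph{categorical network} is a directed acyclic graph whose variables, measured or not, have finitely many states and at least two. Its parameters are strictly positive conditional probability tables, and ``almost all'' refers to Lebesgue measure on these tables. For almost all parameters, the conditional independences of a network are exactly its d-separations \citep{meek}. This is the usual justification of faithfulness.

We also need a notion of genericity that does not mention a graph. A \emph{causal model} is any joint law of $(X,L,T)$, where $L$ is an unmeasured variable that determines $O(0)$ and $O(1)$. Put
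\[
\pi=P(T=1\mid X,L),\qquad J=\{s\in\mathbb R:0\le \pi+s\le1\text{ almost surely}\}.
\]
For $s\in J$, the model \emph{at shift $s$} keeps the law of $(X,L)$ and replaces $\pi$ by $\pi+s$. All shifts have the same $\Delta$. The interval $J$ has positive length whenever $\pi$ is bounded away from zero and one.

We regard a conclusion as generic if, in every causal model, it holds at all but countably many shifts. Testing a property along parallel lines in this way follows the idea of prevalence \citep{hunt}. In a categorical network, a shift adds a constant to the table of $T$ and preserves the graph. By Fubini's theorem, a measurable property that is generic in our sense holds for almost all parameters.

\subsection{Rank Constraints and Their Limits}

For categorical variables, \eqref{eq:bridge} says that appending an outcome column to a matrix of probabilities does not raise its rank. It is thus a relative of the vanishing tetrads implied by trek separation \citep{sullivant}. Constraints of this type are used to test causal null hypotheses and latent conditional independence \citep{miao18,ying}.

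A constraint can hold while the estimate is wrong. Suppose that $Z$ and $W$ are linked to $(T,O)$ only through $U$, like the disconnected NCs of \citet{dance}. Now add a second confounder $V$ whose only children are $T$ and $O$. All treks from the candidates to $T$ or $O$ still pass through $U$, so the tetrads of the linear model still vanish, but the estimate is biased. A validation test that assumes no graph has to exclude such a $V$.

\section{The Validation of Negative Controls without a Graph}\label{sec:validation}

\subsection{Definitions and Assumptions}

\begin{definition}
A \emph{candidate pair} $(\cQ,\cH)$ consists of two linear spaces of square-integrable functions of $X$, where $\cQ$ is closed and contains the constants. A \emph{bridge} consists of $h_0,h_1\in\cH$ such that
\[
E[q\,1\{T=t\}(O-h_t)]=0\qquad\text{for all }q\in\cQ\text{ and }t=0,1.
\]
A bridge is \emph{correct} if $E[h_t]=E[O(t)]$ for $t=0,1$.
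\end{definition}

We write $(Z,W)$ for the pair $(L^2(Z),L^2(W))$, whose bridges are the solutions of \eqref{eq:bridge}. Here $Z$ and $W$ are functions of $X$ and may overlap. Finite-dimensional spaces give two-stage least squares within each treatment arm.

Let $\Pi$ denote orthogonal projection onto $\cQ$. For $\lambda\in\mathbb R$ define
\[
A_\lambda:\cH\to\cQ,\qquad A_\lambda g=\Pi[(T+\lambda)g].
\]
For the pair $(Z,W)$ this is $A_\lambda g=E[(T+\lambda)g(W)\mid Z]$.

\begin{definition}
A candidate pair is \emph{self-validating of order $d$} if every function that lies in the range of $A_\lambda$ for $d$ distinct values of $\lambda$ has mean zero. It is \emph{self-validating} if this holds for some finite $d$.
\end{definition}

This is a property of the observed law of $(X,T)$. A shift by $s$ replaces $A_\lambda$ by $A_{\lambda+s}$, so the property holds at every shift or at none. We use two assumptions.

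\begin{assumption}[Time order]\label{ass:order}
No member of $X$ is affected by $T$.
\end{assumption}

\begin{assumption}[Shift faithfulness]\label{ass:faith}
If the pair being tested has a bridge in the true model, then it has a bridge at infinitely many shifts.
\end{assumption}

Assumption~\ref{ass:order} is the reason that a shift leaves the law of $X$ unchanged. Assumption~\ref{ass:faith} takes the place of tetrad faithfulness. It says that solvability of the equation is not an accident of the exact treatment rate. It allows the solution to vary with the shift, and it can fail at only finitely many shifts of any model.

\subsection{The Bridge Validation Test}

The test takes an observed distribution and a candidate pair, and checks that
\begin{enumerate}
\item the pair is self-validating;
\item a bridge $(h_0,h_1)$ exists.
\end{enumerate}
If both hold, it returns $E[h_1-h_0]$. Otherwise it abstains. The value does not depend on the choice of bridge (Lemma~\ref{lem:unique}).

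The next proposition shows how to check the first condition, and that in finite dimensions it cannot be weakened. For a finite-dimensional pair, choose vectors $z$ and $w$ of functions spanning $\cQ$ and $\cH$, with $z_1=1$, and put
\[
M(\lambda)=E[(T+\lambda)zw^\top],\qquad \rho=\max_\lambda\operatorname{rank}M(\lambda).
\]

\begin{proposition}\label{prop:check}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $E[a(W)+Tb(W)\mid Z]=0$ implies $a=b=0$ for square-integrable $a,b$. Then $(Z,W)$ is self-validating of order two.
\item[(b)] For a finite-dimensional pair, take any distinct $\lambda_0,\dots,\lambda_\rho$ at which $M$ has rank $\rho$. The pair is self-validating if and only if every vector in $\bigcap_i\col M(\lambda_i)$ has first coordinate zero. It is then self-validating of order $\rho+1$.
\item[(c)] Suppose that a finite-dimensional pair is not self-validating, and that $P(T=1\mid X)$ is bounded away from zero and one. Then some causal model with this law of $(X,T)$, and with $J$ of positive length, has a bridge with $E[h_1-h_0]\ne\Delta$ at all but finitely many shifts.
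\end{enumerate}
\end{proposition}

\subsection{Correctness of the Bridge Validation Test}

\begin{theorem}\label{thm:sound}
Consider any causal model satisfying Assumption~\ref{ass:order}, and any pair that is self-validating of order $d$. Either bridges exist at no more than $d$ shifts, or every bridge at every shift is correct. In particular, under Assumption~\ref{ass:faith}, any value returned by the test equals $\Delta$.
\end{theorem}

The idea is as follows; the proof is in Appendix~\ref{app:validation}. The bias of $h_1$ is, up to sign, the mean of the unobservable residual $r=\Pi[O(1)-h_1]$. Treating a further fraction $\lambda$ of the population adds $\lambda r$ to the bridge equation. If the equation remains solvable, a change in $h_1$ must absorb this term, so $r$ lies in the range of $A_\lambda$. Self-validation says that a residual which can be absorbed at many values of $\lambda$ carries no bias. The argument was suggested by the theory of linear spaces of matrices of bounded rank \citep{flanders}.

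Theorem~\ref{thm:sound} places no restriction on $L$ or on the causal relations among the candidates. It applies simultaneously to a countable list of pairs, since the exceptional shifts then form a countable set. The list may depend on the law of $X$, which shifts do not alter.

We next show that genuine NCs pass the test, provided that treatment has some further source of variation $I$.

\begin{theorem}\label{thm:power}
Suppose that \eqref{eq:nc} holds, and that there is a variable $I$, measured or not, such that
\begin{enumerate}
\item[(i)] $Z\ind T\mid (U,I)$;
\item[(ii)] $E[f(U,I)\mid Z]=0$ implies $f(U,I)=0$ for square-integrable $f$;
\item[(iii)] $\operatorname{Var}\{P(T=1\mid U,I)\mid U\}>0$ almost surely.
\end{enumerate}
Then $(Z,W)$ is self-validating of order two, and the test returns $\Delta$.
\end{theorem}

For instance, $Z$ may consist of a complete disconnected proxy of a continuous vector $U$, together with one binary cause $I$ of treatment. The variable $I$ may depend on $U$, so it need not be a valid instrument. The analyst does not have to assume (i)--(iii). They describe a situation in which the test gives an answer.

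If $Z=(I,W)$, then \eqref{eq:bridge} is a conditional mean independence and the returned value is the covariate adjustment formula. In that special case the test is essentially the rule of \citet{entner} and \citet{huber}.

\section{The Find Bridges Algorithm}\label{sec:search}

In this section all variables are categorical and $O$ is binary. Algorithm~\ref{alg:find} applies the test to every pair of sets of candidates. It is not told the graph, the number of unmeasured variables, or their numbers of states.

\begin{algorithm}[H]
\DontPrintSemicolon
\KwData{The distribution of $(X,T,O)$}
\KwResult{A value for $\Delta$, or \emph{abstain}}
\For{each pair $(Z,W)$ of subsets of $X$, in a fixed order}{
\If{the bridge validation test returns a value}{\KwRet{that value}}}
\KwRet{abstain}
\caption{Find Bridges}\label{alg:find}
\end{algorithm}

We compare this algorithm with every method that has the same information.

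\begin{definition}
Fix the state spaces of $(X,T,O)$. A \emph{rule} is a Borel map from their joint distributions to $\mathbb R\cup\{\text{abstain}\}$. A rule is \emph{sound} if, in every categorical network with these measured variables that satisfies Assumption~\ref{ass:order}, it returns $\Delta$ or abstains for almost all parameters.
\end{definition}

A rule may use any feature of the distribution, including tensor decompositions and inequalities.

\begin{definition}
An \emph{indicator set} for a set $\Lambda$ of unmeasured variables is a set $S\subseteq X$ such that every member of $S$ is a child of every member of $\Lambda$, no member of $S$ has a neighbor outside $S\cup\Lambda$, and $S$ has at least as many joint states as $\Lambda$. A network \emph{has enough indicators} if the unmeasured parents of $O$ can be partitioned into groups that each have two disjoint indicator sets, and every other unmeasured parent of $T$ has an indicator set.
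\end{definition}

The rest of the network is unrestricted. Latent variables may cause one another, indicators in the same set may cause one another, and any number of other candidates may be invalid.

\begin{theorem}\label{thm:complete}
Algorithm~\ref{alg:find} is a sound rule. It is complete in the following two settings.
\begin{enumerate}
\item[(a)] Suppose that $O$ is the only child of $T$, that $O$ has no children, and that the network has enough indicators. If some parent of $T$ is not a parent of $O$, the algorithm returns $\Delta$ for almost all parameters. Otherwise, every sound rule abstains for almost all parameters. The latter statement holds with or without indicators.
\item[(b)] Suppose that the edges are $U\to Z,W,T,O$ together with $Z\to T$, $W\to O$ and $T\to O$. Let the unmeasured variable $U$ have $k$ states, $W$ at least $k$ states, and $Z$ exactly $m$ states. If $m>k$, the algorithm returns $\Delta$ for almost all parameters. If $m\le k$, every sound rule abstains for almost all parameters.
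\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:search}. For the negative statements, we show that a confounder of $T$ and $O$ alone can change $\Delta$ without changing the observed law, on a set of parameters of positive measure.

Part (b) concerns the standard NC graph. When that graph is known, $m=k$ states suffice for identification \citep{miao18}. Not knowing the graph thus costs exactly one more state of the NC exposure.

Part (a) also settles the status of disconnected NCs. In the models of \citet{dance}, the only parent of $T$ is also a parent of $O$. In their categorical versions with $T\to O$, therefore, no number of disconnected NCs lets a sound rule answer. Their assumption of a single confounder cannot be replaced by a test. One additional measured cause of treatment, together with two indicator sets, makes that assumption unnecessary.

Time order can also be learned, by the reasoning used for Y structures \citep{mani}.

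\begin{corollary}\label{cor:order}
Before running Algorithm~\ref{alg:find}, discard each candidate unless it is independent of some measured variable that is associated with $T$. The resulting rule returns $\Delta$ or abstains for almost all parameters of \emph{every} categorical network, without Assumption~\ref{ass:order}. In the setting of Theorem~\ref{thm:complete}(a), it returns $\Delta$ for almost all parameters if some candidate is a root whose only child is $T$, and another candidate is d-connected to $T$.
\end{corollary}

\section{Automated Inference with Candidate Negative Controls}\label{sec:inference}

In a finite sample we cannot tell whether an equation holds exactly, and faithfulness alone does not give uniformly valid inference \citep{robins}. We therefore specify a budget $\gamma>0$ for the measure of the exceptional shifts, and borrow the logic of a randomization test. A proposed value of $E[O(t)]$ is rejected if it would mean that the bridge equation fits better at the actual treatment rate than at nearly all other rates.

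Let the outcomes lie in $[0,1]$, and put $T_t=1\{T=t\}$. Write $\widehat E$ for the mean over $n$ independent observations. A \emph{test class} $(Q,H)$ consists of two nonempty sets of bounded functions of $X$, compact in the supremum norm, with $1\in Q$. Examples are bounded Lipschitz balls on compact domains and compact subsets of finite-dimensional spaces. A test class generates the candidate pair $(\overline{\operatorname{span}}\,Q,\operatorname{span}H)$.

Choose $\eta=\eta_n(\alpha)$ so that, under every distribution, with probability at least $1-\alpha$,
\begin{equation}\label{eq:good}
|\widehat Ef-Ef|\le\eta\quad\text{for all }f\in\{qT_tO,\ qT_th,\ qh: q\in Q,\ h\in H,\ t=0,1\}.
\end{equation}
Hoeffding's inequality on finite nets gives $\eta_n\to0$. For finite-dimensional classes, applying it to products of basis functions gives $\eta_n=O(n^{-1/2})$. We use these choices.

Let $c$ range over the linear functionals on $\operatorname{span}Q$ that are bounded on $Q$. Each is a guess at $q\mapsto E[qO(t)]$. Define
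\[
\widehat R_t(c,\lambda)=\min_{h\in H}\sup_{q\in Q}\bigl|\widehat E[qT_tO]+\lambda c(q)-\widehat E[q(T_t+\lambda)h]\bigr|.
\]
At $\lambda=0$ this does not depend on $c$, and we write $\widehat R_t(0)$. The values retained for $E[O(t)]$ are
\[
C_t(\alpha,\gamma)=\Bigl\{c(1):\Leb\{\lambda\in[-1,1]:\widehat R_t(c,\lambda)\le \widehat R_t(0)+6\eta\}\ge\gamma\Bigr\}.
\]

\begin{algorithm}[H]
\DontPrintSemicolon
\KwData{A sample of size $n$; a fixed finite or countable list of test classes with weights $\omega_j>0$, $\sum_j\omega_j\le1$; numbers $\alpha$ and $\gamma$}
\KwResult{A confidence interval for $\Delta$}
\For{each class $j\le n$ on the list}{
$D_j\leftarrow\{a_1-a_0:a_t\in C_t(\alpha\omega_j,\gamma\omega_j/2)\}$, computed with class $j$\;}
\KwRet{the smallest closed interval containing $\bigcap_jD_j$}
\caption{Aggregated Bridge Inference}\label{alg:ci}
\end{algorithm}

\begin{theorem}\label{thm:ci}
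\leavevmode
\begin{enumerate}
\item[(a)] For every causal model satisfying Assumption~\ref{ass:order}, there is a set of shifts of Lebesgue measure at most $\gamma$ outside which, for every $n$, Algorithm~\ref{alg:ci} covers $\Delta$ with probability at least $1-\alpha$.
\item[(b)] Suppose that some class on the list generates a self-validating pair and has a bridge with $h_0,h_1\in H$. Then there are numbers $\ell_n\to0$ such that the interval has length at most $\ell_n$ with probability at least $1-\alpha$. If this class is finite-dimensional, then $\ell_n=O(n^{-1/2})$.
\end{enumerate}
\end{theorem}

Part (a) assumes neither a valid candidate nor a completeness condition, and it is informative when $\gamma$ is small relative to the length of $J$. For example, if the shift is drawn from a density bounded by $K$, the overall coverage is at least $1-\alpha-K\gamma$, uniformly over the rest of the model. The numbers $\ell_n$ in part (b) depend on the distribution and on the inputs of the algorithm.

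\section{Demonstration on a Worked Example}\label{sec:example}

Let $U,I,V$ be independent and uniform on $\{-1,1\}$, with only $I$ measured. Let $Z',W,W'\in\{-1,1\}$ be measured children of $U$ alone, each with conditional mean $U/2$. For $\kappa\in\{0,1\}$, generate $T$ and $O(t)$ with independent noise and success probabilities
\[
\frac12+\frac{U+I+\kappa V}{8}\qquad\text{and}\qquad\frac12+\frac{t+U+\kappa V}{8}.
\]
Then $\Delta=1/8$. The proxies are valid when $\kappa=0$ and miss the confounder $V$ when $\kappa=1$. The six tetrads that DANCE tests for $(Z',W,W')$ vanish in both cases.

Write $E[h_t(W)\mid U]=1/2+(t+U)/8+\delta_t(U)$. For the disconnected pair $(Z',W)$, equation \eqref{eq:bridge} becomes
\[
(4+U)\delta_1(U)=\kappa/8,\qquad (4-U)\delta_0(U)=-\kappa/8.
\]
It is always solvable. For $\kappa=1$ the resulting bias is $E[\delta_1-\delta_0]=1/15$, more than half of the effect.

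The pair $((Z',I),W)$ is self-validating when $\kappa=0$ by Theorem~\ref{thm:power}. It is so when $\kappa=1$ as well, because the law of $(X,T)$ is the same. Its equations are
\[
(4+U+I)\delta_1(U)=\kappa/8,\qquad (4-U-I)\delta_0(U)=-\kappa/8.
\]
For $\kappa=1$ there is no solution, and the test abstains. For $\kappa=0$ the solution is $h_t=1/2+t/8+W/4$, and the test returns $1/8$. Since $I$ is independent of the three proxies and all four are associated with $T$, the screening step of Corollary~\ref{cor:order} retains them all.

\section{Discussion}\label{sec:discussion}

We have shown that a negative control estimate can be certified from the observed distribution, without a model for the confounders and without assumed exclusion restrictions. For categorical networks with enough indicators, we have determined exactly when such certification is possible.

The results have limits. The test certifies the value of the effect, and does not recover a graph or a confounder satisfying \eqref{eq:nc}. Our notion of genericity concerns families of mechanisms that are closed under shifts. These include categorical networks and nonparametric models, but not logistic models without a floor and ceiling. For continuous variables, the two exact conditions of the test are population statements, and Theorem~\ref{thm:ci} is what we prove about samples. The list of candidate pairs must not be tuned to $T$ and $O$. Finally, we have proved completeness only in the settings of Theorem~\ref{thm:complete}.

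The search is exponential in the number of candidates, and the confidence interval is defined by a nonconvex problem. Efficient implementations and an empirical evaluation remain for future work, as does a complete criterion when some confounders have no indicators.

\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Technical Lemmas and Proofs for Section~\ref{sec:validation}}\label{app:validation}

\begin{lemma}\label{lem:minor}
Let $M(\lambda)$ be a matrix with entries affine in $\lambda$ and maximal rank $\rho$. If $v\in\col M(\lambda)$ for $\rho+1$ values of $\lambda$, then $v\in\col M(\lambda)$ whenever $M(\lambda)$ has rank $\rho$. This includes all but finitely many $\lambda$.
\end{lemma}
\begin{proof}
Consider a minor of order $\rho+1$ of $[M(\lambda),v]$. If it omits the last column, it vanishes identically. Otherwise it is a polynomial of degree at most $\rho$ with $\rho+1$ zeros, so again it vanishes identically. Hence $[M(\lambda),v]$ always has rank at most $\rho$. Some minor of order $\rho$ of $M$ is a nonzero polynomial, which gives the last assertion.
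\end{proof}

\begin{lemma}\label{lem:unique}
For a self-validating pair, all bridges for a given distribution have the same means $E[h_0]$ and $E[h_1]$.
\end{lemma}
\begin{proof}
If two bridges differ by $g$ in arm $t$, then $A_{t-1}g=0$. Thus $A_\lambda g=(\lambda-t+1)\Pi g$, so $\Pi g$ is in the range of $A_\lambda$ for every $\lambda\neq t-1$. Since $1\in\cQ$, we obtain $E[g]=E[\Pi g]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Compute $A_\lambda$ in the unshifted model, so that $A_\lambda g=\Pi[(\pi+\lambda)g]$. The projection $\Pi$ acts on functions of $(X,L)$ in the same way at every shift. Conditioning on $(X,L)$ shows that the bridge equations at shift $s$ are
\begin{equation}\label{eq:shifted}
\Pi[(\pi+s+t-1)(O(t)-h_t)]=0,\qquad t=0,1.
\end{equation}
Suppose that bridges exist at more than $d$ shifts, and let $(h_0,h_1)$ be any bridge at any shift $s$. Choose distinct shifts $s_1,\dots,s_d$, different from $s$, with bridges $(h_0^i,h_1^i)$. Put $r_t=\Pi[O(t)-h_t]$. Using \eqref{eq:shifted} first at $s_i$ and then at $s$, we get
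\[
A_{s_i+t-1}(h_t^i-h_t)=\Pi[(\pi+s_i+t-1)(O(t)-h_t)]=(s_i-s)r_t.
\]
Thus $r_t$ lies in the range of $A_\lambda$ for $d$ distinct values of $\lambda$. Self-validation gives $E[O(t)-h_t]=E[r_t]=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
(a) Let $r=A_\lambda g=A_{\lambda'}g'$ with $\lambda\ne\lambda'$. Then $E[\lambda g-\lambda'g'+T(g-g')\mid Z]=0$. Hence $g=g'$ and $\lambda g=\lambda'g'$, so $g=0$ and $r=0$.

(b) The map $r\mapsto E[zr]$ is injective on $\cQ$. It takes the range of $A_\lambda$ onto $\col M(\lambda)$, and its first coordinate is $E[r]$. By Lemma~\ref{lem:minor}, every vector in the stated intersection lies in infinitely many of the column spaces. Self-validation therefore forces its first coordinate to vanish. Conversely, by the same lemma, any vector lying in $\rho+1$ of the column spaces lies in the stated intersection.

(c) By (b) and Lemma~\ref{lem:minor}, there is $r\in\cQ$ with $E[r]\ne0$ such that $v=E[zr]$ lies in $\col M(\lambda)$ whenever the rank is $\rho$. Let $e=P(T=1\mid X)$, and choose $\varepsilon>0$ with $2\varepsilon\le e\le 1-2\varepsilon$. Choose $s_0$ with $\operatorname{rank}M(s_0)=\rho$. Cramer's rule, applied to a minor of order $\rho$ that is nonzero at $s_0$, gives a rational vector function $g(s)$ with no pole at $s_0$ such that $M(s)g(s)=v$ for all but finitely many $s$.

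Let $V$ be uniform on $\{-1,1\}$ and independent of $X$, and set
\[
\pi=e+\varepsilon V,\qquad O(0)=0,\qquad O(1)=r\{1-V(e+s_0)/\varepsilon\}.
\]
The law of $(X,T)$ is as required, $[-\varepsilon,\varepsilon]\subseteq J$, and $\Delta=E[r]$. Also $E[(\pi+s)O(1)\mid X]=(s-s_0)r$. Hence $h_0=0$ and $h_1=(s-s_0)w^\top g(s)$ form a bridge at all but finitely many shifts. The rational function $s\mapsto E[h_1]$ vanishes at $s_0$, so it equals $\Delta\ne0$ only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $p=P(T=1\mid U,I)$ and $\bar g=E[g(W)\mid U]$. By \eqref{eq:nc} and then (i),
\[
A_\lambda g=E[(T+\lambda)\bar g\mid Z]=E[(p+\lambda)\bar g\mid Z].
\]
Suppose that $A_\lambda g=A_{\lambda'}g'$ with $\lambda\ne\lambda'$. By (ii),
\[
p(\bar g-\bar g')=\lambda'\bar g'-\lambda\bar g.
\]
Both $\bar g$ and $\bar g'$ are functions of $U$. Taking the variance given $U$ and using (iii) yields $\bar g=\bar g'$. The display then gives $\bar g=0$, so $A_\lambda g=0$. The pair is therefore self-validating of order two. The functions in \eqref{eq:nc} form a correct bridge, and Lemma~\ref{lem:unique} completes the proof.
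\end{proof}

\section{Proofs for Section~\ref{sec:search}}\label{app:search}

We begin with the construction behind the negative statements. Let $\cG$ be a network in which $O$ is the only child of $T$ and has no children. Form $\cG^+$ by adding an unmeasured binary root $V$ with children $T$ and $O$.

Write the parameters of $\cG$ as $(\xi,\mu)$, where $\mu$ is the table of probabilities that $O=1$. Write those of $\cG^+$ as $(\xi,\zeta,\mu^+)$. Here the treatment table in $\xi$ is the average over $V$ of the treatment table $\pi^+$ of $\cG^+$. The vector $\zeta$ consists of $P(V=1)$ and the difference between the two slices of $\pi^+$. This is a smooth invertible change of coordinates. For each $\xi$, the vector $\zeta$ ranges over a nonempty open set, and $\mu$ and $\mu^+$ range over open cubes.

The two networks have the same law of $(X,T)$, which is determined by $\xi$. The rest of the observed law is the vector $b=(P(X=x,T=t,O=1))_{x,t}$. For fixed $(\xi,\zeta)$, we have $b=B\mu$ in $\cG$ and $b=B^+\mu^+$ in $\cG^+$, with $B$ and $B^+$ linear. The effect in $\cG^+$ is a linear function $\Delta^+(\mu^+)$. If $\mu^+$ equals $\mu$ for both values of $V$, then $B^+\mu^+=B\mu$.

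\begin{lemma}\label{lem:hide}
Suppose that for almost all $(\xi,\zeta)$, (1) $B$ and $B^+$ have the same range, and (2) $\Delta^+$ does not vanish identically on $\ker B^+$. Then every sound rule abstains for almost all parameters of $\cG$.
\end{lemma}
\begin{proof}
Fix a sound rule. By Fubini's theorem, for almost every $\xi$ we can choose $\zeta$ such that (1) and (2) hold and the rule errs in $\cG^+$ only on a null set of $\mu^+$. Fix such a pair. Let $D$ be the Borel set of vectors $B\mu$, with $\mu$ in its cube, at which the rule answers.

On each fiber of $B^+$ over $D$, the answer is constant, whereas $\Delta^+$ is a nonconstant affine function by (2). Each such fiber meets the open cube of $\mu^+$, because $\mu^+$ can be chosen to ignore $V$. The rule therefore errs on a subset of positive measure of each fiber. By Fubini's theorem, $D$ is null in the range of $B^+$. By (1), it is null in the range of $B$, so $B^{-1}(D)$ is null. Integrating over $\xi$ proves the lemma.
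\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\emph{Soundness.} By Proposition~\ref{prop:check}(b) and the Tarski--Seidenberg theorem, the algorithm is a semialgebraic map, and hence a rule. Fix a network satisfying Assumption~\ref{ass:order}. Let $L$ contain the nondescendants of $T$ and the independent noise variables that generate its proper descendants. Then $\pi$ is given by the table of $T$, and shifts add a constant to this table. For each pair $(Z,W)$, the parameters at which the test returns a wrong value form a semialgebraic set. By Theorem~\ref{thm:sound}, it meets each line in the shift direction in a finite set, so it is null. There are finitely many pairs.

For the positive statements it now suffices to find one pair that passes for almost all parameters.

\emph{Part (a), success.} Let $R$ be the set of parents of $O$ other than $T$, and let $I\notin R$ be a parent of $T$. Let $W$ consist of the measured members of $R$ and the first indicator set of each group. Let $Z$ consist of the measured members of $R$, the second indicator set of each group, and either $I$ itself or, if it is unmeasured, its indicator set. We apply Theorem~\ref{thm:power} with $U=R$.

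Each indicator set is generated from its latent parents and its own noise, and has no children outside itself. Likewise, $O(t)$ is generated from $R$ and its own noise. Hence
\[
(Z,T)\ind(O(t),W)\mid R,\qquad Z\ind T\mid(R,I).
\]
For an indicator set $S$ of $\Lambda$, the matrix $P(S\mid\Lambda)$, with rows indexed by the states of $\Lambda$, has full row rank for almost all parameters. Indeed, its minors are polynomials in the parameters, and a maximal minor is nonzero at the boundary point where $S$ is an injective function of $\Lambda$. The matrices $P(W\mid R)$ and $P(Z\mid R,I)$ are Kronecker products of such matrices and identity matrices, so they also have full row rank. The first fact supplies the functions $h_t$ in \eqref{eq:nc}. The second gives (ii), since every state of $(R,I)$ has positive probability.

Finally, fix a state $r$ of $R$ and distinct states $i,i'$ of $I$. The difference $P(T=1\mid r,i)-P(T=1\mid r,i')$ is a rational function of the parameters. It is nonzero when the table of $T$ is an injective function of $I$ alone. Thus (iii) holds for almost all parameters.

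\emph{Part (a), impossibility.} Now all parents of $T$ lie in $R$. Writing $\pi_t^+$ for the probability of $T=t$, we have
\[
(B^+\mu^+)(x,t)=\sum_rP(x,r)\sum_vP(v)\pi_t^+(r,v)\mu^+(t,r,v).
\]
This equals $(B\mu)(x,t)$ when $\mu(t,r)$ is the average of $\mu^+(t,r,\cdot)$ with weights proportional to $P(v)\pi_t^+(r,v)$. Hence (1) holds. For almost all parameters, $\pi_1^+(r,0)\ne\pi_1^+(r,1)$ for every $r$. We can then solve
\[
\sum_vP(v)\pi_1^+(r,v)a(r,v)=0,\qquad\sum_vP(v)a(r,v)=1.
\]
The vector with $\mu^+(1,r,v)=a(r,v)$ and $\mu^+(0,r,v)=0$ lies in $\ker B^+$ and has $\Delta^+=1$. Thus (2) holds, and Lemma~\ref{lem:hide} applies.

\emph{Part (b), $m>k$.} The matrix $K=(P(w\mid u))_{u,w}$ has rank $k$ for almost all parameters. Then \eqref{eq:nc} holds and a bridge exists. In the bases of state indicators, the moment matrix of $A_\lambda$ is $N(\lambda)K$, where
\[
N(\lambda)_{zu}=P(z,u)\{\pi(z,u)+\lambda\}.
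\]
Consider the linear system $N(0)g_0=N(1)g_1=\dots=N(k)g_k$. We claim that it has only the zero solution for almost all parameters.

This property is the nonvanishing of a maximal minor, which is a homogeneous polynomial in the two coefficient matrices of $N$. Up to a common scale, these range over an open set of pairs of $m\times k$ matrices. It therefore suffices to exhibit one real pair with the property. Let $N(\lambda)$ represent multiplication by $x+\lambda$, from polynomials of degree less than $k$ to polynomials of degree less than $m$. The common value in the system is then a polynomial of degree at most $k$ with $k+1$ distinct roots. It vanishes, and so does every $g_i$. This proves the claim.

By the claim, $N(0),\dots,N(k)$ have rank $k$ and their column spaces intersect trivially. By Lemma~\ref{lem:minor}, a vector lying in $\col N(\lambda)$ for any $k+1$ values of $\lambda$ is zero. Hence $(Z,W)$ is self-validating.

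\emph{Part (b), $m\le k$.} For each $(t,w)$, the corresponding block of $B$ is the $m\times k$ matrix with entries $P(z,u)\pi_t(z,u)P(w\mid u)$. It has rank $m$ for almost all parameters. Thus $B$, and hence $B^+$, is onto, which gives (1).

For (2), take $\mu^+(1,u,w,v)=a(u,v)/P(w\mid u)$ and $\mu^+(0,u,w,v)=0$. This vector lies in $\ker B^+$ if $a$ is annihilated by the $m\times2k$ matrix with entries $P(z,u)P(v)\pi_1^+(z,u,v)$. Its value of $\Delta^+$ is a positive multiple of $\sum_{u,v}P(u)P(v)a(u,v)$. As $\pi^+$ varies, the matrix ranges over an open set. Since $m<2k$, its row space omits the vector $(P(u)P(v))_{u,v}$ for almost all $\pi^+$. A suitable $a$ therefore exists, and Lemma~\ref{lem:hide} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By the theorem of \citet{meek}, for almost all parameters two variables are associated exactly when they have a common ancestor, counting each variable among its own ancestors. A variable associated with $T$ is then associated with every descendant of $T$. Hence no retained candidate is a descendant of $T$. There are finitely many possible retained sets, and Theorem~\ref{thm:complete} gives soundness for each set of nondescendants.

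Under the further hypothesis, the root is associated with $T$ and independent of all other candidates, so those candidates are retained. One of them is associated with $T$, so the root is retained too. Theorem~\ref{thm:complete}(a) now applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:ci}}

Fix a test class, and write $\alpha'=\alpha\omega_j$ and $\gamma'=\gamma\omega_j/2$ for its budgets. We treat arm $1$. Exchanging the treatment labels gives arm $0$, and preserves self-validation. Let $R$ be the population version of $\widehat R_1$. On the event \eqref{eq:good},
\begin{equation}\label{eq:close}
|\widehat R_1(c,\lambda)-R(c,\lambda)|\le3\eta\qquad\text{for all }c\text{ and }|\lambda|\le1.
\end{equation}
All probability statements are obtained from these events, which are measurable because the classes are separable.

\paragraph{Coverage.}
Define the continuous function
\[
\varphi(\sigma)=\min_{h\in H}\sup_{q\in Q}\bigl|E[q(\pi+\sigma)(O(1)-h)]\bigr|.
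\]
For $s\in J$, let $S_s=\{\sigma\in J:\varphi(\sigma)\le\varphi(s)\}$, and call $s$ exceptional if $\Leb(S_s)<\gamma'$. The sets $S_s$ are nested sublevel sets, and $s\in S_s$. The exceptional shifts are therefore contained in a countable increasing union of sets of measure less than $\gamma'$. Their measure is at most $\gamma'$, and they do not depend on $n$.

Let $s$ be nonexceptional, and put $c^*(q)=E[qO(1)]$. At shift $s$ we have $R(c^*,\lambda)=\varphi(s+\lambda)$. If $\sigma\in S_s$, then $|\sigma-s|\le1$, and \eqref{eq:close} gives
\[
\widehat R_1(c^*,\sigma-s)\le\varphi(\sigma)+3\eta\le\varphi(s)+3\eta\le\widehat R_1(0)+6\eta.
\]
Thus $E[O(1)]=c^*(1)$ lies in $C_1(\alpha',\gamma')$. Summing the exceptional measures over arms and classes, and the failure probabilities over classes, proves (a).

\paragraph{Length.}
Now take the class in (b), with bridge function $h\in H$ for arm $1$. Then $R(c,0)=0$. By \eqref{eq:close}, every $c$ admitted in the definition of $C_1$ has $R(c,\lambda)\le12\eta$ on a subset of $[-1,1]$ of measure at least $\gamma'$. Put $r(q)=c(q)-E[qh]$ and $\varepsilon=12\eta$. Since $E[qTO]=E[qTh]$, for each $\lambda$ in that subset there is $g\in H$ with
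\begin{equation}\label{eq:approx}
\sup_{q\in Q}\bigl|\lambda r(q)-E[q(T+\lambda)(g-h)]\bigr|\le\varepsilon.
\end{equation}
Let $\beta(\varepsilon)$ be the supremum of $|r(1)|$ over all linear functionals $r$ with this property. Then $C_1$ lies within $\beta(12\eta)$ of $E[h]$. It remains to show that $\beta(\varepsilon)\to0$ as $\varepsilon\to0$, and that $\beta(\varepsilon)=O(\varepsilon)$ in finite dimensions.

For any integer $d\geq 1$, a set of measure at least $\gamma'$ contains $d$ points at distance at least $\gamma'/(3d)$ from one another and from zero. They can be chosen successively, because the excluded intervals have total length at most $2\gamma'/3$.

Let the pair have order $d$. Suppose that $\varepsilon_\nu\to0$ while corresponding functionals $r_\nu$ have $|r_\nu(1)|$ bounded away from zero. Choose $d$ separated points $\lambda_{\nu i}$ and functions $g_{\nu i}$ satisfying \eqref{eq:approx}. By compactness, along a subsequence they converge to distinct nonzero $\lambda_i$ and to $g_i\in H$. Then, for every $q\in Q$ and every $i$,
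\[
r_\nu(q)\longrightarrow E\bigl[q\,A_{\lambda_i}(g_i-h)\bigr]/\lambda_i.
\]
The span of $Q$ is dense in $\cQ$, so the $d$ functions $A_{\lambda_i}(g_i-h)/\lambda_i$ coincide. Their common mean is zero by self-validation. Hence $r_\nu(1)\to0$ along the subsequence, a contradiction.

In finite dimensions, choose bases $z$ and $w$ of $\operatorname{span}Q$ and $\operatorname{span}H$, with $z_1=1$, and put $v=(r(z_i))_i$. Each $z_i$ is a fixed linear combination of members of $Q$. Thus \eqref{eq:approx} places $\lambda v$ within $O(\varepsilon)$ of $\col M(\lambda)$.

Let $F(\lambda,v)$ be a minor of order $\rho+1$ of $[M(\lambda),v]$ that uses the last column. It is linear in $v$, has degree at most $\rho$ in $\lambda$, and vanishes when $v\in\col M(\lambda)$. Therefore $|\lambda F(\lambda,v)|=O(\varepsilon)$ at $\rho+1$ points separated as above. By Lagrange interpolation, every coefficient of $F(\cdot,v)$ is $O(\varepsilon)$, with constants that do not depend on $r$.

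These coefficients, taken over all such minors, are finitely many linear forms in $v$. If they all vanish at a vector, then that vector lies in $\col M(\lambda)$ for all but finitely many $\lambda$, so its first coordinate is zero by self-validation. The first coordinate is therefore a fixed linear combination of these forms. Hence $|r(1)|=|v_1|=O(\varepsilon)$, which proves (b). \qed

\end{document}
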